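# A short proof of the quantitative CLT for the zeros of random trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Su and Wang proved that the standardized number of zeros of a stationary Gaussian trigonometric polynomial of degree $N$ lies at Wasserstein distance between $c/\sqrt N$ and $C(\log N)^2/\sqrt N$ from the normal law. We give a short proof using Stein's inequality, Jensen's formula and finite-dimensional calculus.

## 1. Introduction

Let $\xi$ be a standard Gaussian vector in $\mathbb R^{2N}$, and let $\mathcal Z_N$ be the number of zeros in $[0,\pi]$ of
$$X_N(t)=\frac1{\sqrt N}\sum_{n=1}^N(\xi_{2n-1}\sin nt+\xi_{2n}\cos nt).$$
Let $Z$ be standard normal, with density $\varphi$. Write $d_{\rm W}(F,Z)=\sup|\mathbb Eh(F)-\mathbb Eh(Z)|$, where the supremum is over $1$-Lipschitz functions $h$.

**Theorem.** *There are constants $c,C>0$ and $N_0$ such that, for all $N\ge N_0$,*
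$$\frac c{\sqrt N}\le d_{\rm W}\left(\frac{\mathcal Z_N-\mathbb E\mathcal Z_N}{\sqrt{\operatorname{Var}\mathcal Z_N}},Z\right)\le C\frac{(\log N)^2}{\sqrt N}.$$

**Previous results.** Granville and Wigman [GW] proved the qualitative central limit theorem, and Azaïs and León [AL] extended it to all levels. These works also give variance asymptotics, and in particular
$$cN\le\operatorname{Var}\mathcal Z_N\le CN\qquad\text{for large }N.\tag{1}$$
The theorem above is due to Huang, Su and Wang [HSW, Theorem 1.1]. To our knowledge, theirs is the best known rate and the only previous proof. For Weyl polynomials, whose correlations decay much faster, Wang, Lu and Liu [WLL] obtained Berry–Esseen bounds by finite-range approximation.

**What is new.** Our contribution is a simpler proof; we do not improve the rate. We keep three ideas from [HSW]: integrating by parts in time to expose local terms, estimating their covariance with the Stein test function by conditioning on five Gaussian coordinates, and using Jensen's formula near the conditioning times. The machinery around these ideas is replaced as follows.

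1. **One gradient formula does two jobs.** We smooth Kac's counting formula [K] with a compactly supported bump and work only with the smoothed count. The product rule gives its gradient, which yields both the Stein identity and the stability estimate. This removes the two-dimensional Kac–Rice formula, the analysis of bifurcating zeros, and the transfer through Mehler's formula [HSW, Lemma 4.3 and §4.3].

2. **The Stein identity comes from a one-variable integration by parts.** Gaussian integration by parts is a standard source of such identities [C, NP]. Our explicit version needs no Wiener chaos, Ornstein–Uhlenbeck semigroup or inverse generator [HSW, §2.2, §3 and Appendix B].

3. **One recurrence gives all the decay estimates.** It does not depend on the distance between the conditioning times. It replaces the covariance estimates, divided differences, Gram determinants and case analysis of [HSW, Lemma 2.1 and Appendix A].

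We use Stein's inequality [R, Theorem 3.1]: for integrable $F$,
$$d_{\rm W}(F,Z)\le\sup_f\big|\mathbb E[Ff(F)-f'(F)]\big|,\tag{2}$$
where $f$ ranges over bounded $C^1$ functions whose derivative is bounded and $2$-Lipschitz. Like [HSW], we also use (1). The appendix derives (1) from our formulas, so no earlier result on random zeros is needed.

## 2. Notation and a decay estimate

Throughout, $N$ is large and $c,C$ denote positive absolute constants. We rescale time so that the derivative has variance one. Put
$$M=\Big(\frac1N\sum_{n=1}^Nn^2\Big)^{1/2}\in[N/2,N],\qquad \omega_n=\frac nM\quad(n\in\mathbb Z),\qquad T=\pi M,$$
$$e_t=N^{-1/2}(\sin\omega_nt,\cos\omega_nt)_{n=1}^N\in\mathbb R^{2N},\qquad Y(t)=\langle\xi,e_t\rangle=X_N(t/M).$$
Then $\mathcal Z_N$ counts the zeros of $Y$ in $[0,T]$. The vectors $e_t,e_t'$ are orthonormal, and $|e_t''|\le2$. For $a,b,t\in[0,T]$, set
$$L_t=\operatorname{span}(e_t,e_t'),\qquad H_{ab}=\operatorname{span}(e_a,e_a',e_b,e_b',e_b''),$$
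and let $\Pi_{ab}$ be the orthogonal projection onto $H_{ab}$. Finally, let $\chi(t)=1/(1+|t|)$, so that $\int_0^T\chi(t-a)\,dt\le C\log N$.

**Lemma 1.** *For $a,b,t\in[0,T]$ and $v\in L_t$,*
$$|\Pi_{ab}v|\le C\big(\chi(t-a)+\chi(t-b)\big)|v|.$$

*Proof.* Fix a unit vector $x\in H_{ab}$ and put $h(t)=\langle x,e_t\rangle$. Since $|h|,|h'|\le1$, it suffices to bound $|h(t)|$ and $|h'(t)|$ by $C/|t-a|+C/|t-b|$ for $t\ne a,b$.

We have $\langle e_a,e_t\rangle=\frac1{2N}\sum_{0<|n|\le N}e^{i\omega_n(t-a)}$. Differentiating in $a$, and doing the same at $b$, gives
$$h(t)=\frac1{2N}\sum_{0<|n|\le N}c_ne^{i\omega_nt},\qquad c_n=P(n)e^{-i\omega_na}+Q(n)e^{-i\omega_nb},$$
where $P,Q$ are polynomials of degree at most two. The second formula defines $c_n$ for all $n\in\mathbb Z$. By Parseval's identity, $\sum_{0<|n|\le N}|c_n|^2=2N$.

Let $S$ be the shift, $(Sc)_n=c_{n+1}$. The operator $1-e^{i\omega_ka}S^k$ sends $P(n)e^{-i\omega_na}$ to $(P(n)-P(n+k))e^{-i\omega_na}$, lowering the degree. Hence, for all integers $k,l$,
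$$D_{kl}=(1-e^{i\omega_ka}S^k)^4(1-e^{i\omega_lb}S^l)^4$$
annihilates both $(c_n)$ and $(\omega_nc_n)$. We use this twice.

*The coefficients are bounded.* The relation $D_{kk}c=0$ gives
$$|c_n|\le\sum_{j=1}^8\binom8j|c_{n+jk}|.$$
If $0<|n|\le N$, there are at least $\lfloor N/16\rfloor$ nonzero integers $k$ such that $0<|n+jk|\le N$ for $j=1,\dots,8$. Averaging over these $k$ and using Cauchy–Schwarz,
$$|c_n|\le\frac CN\sum_{0<|m|\le N}|c_m|\le C.$$
(Averaging a recurrence over its step is a known device for exponential sums; see [CKPS].)

*Decay.* Let $\tilde c_n=c_n$ for $0<|n|\le N$, and $\tilde c_n=0$ otherwise. For $k,l\ge1$,
$$(1-e^{i\omega_k(a-t)})^4(1-e^{i\omega_l(b-t)})^4\,h(t)=\frac1{2N}\sum_{n\in\mathbb Z}(D_{kl}\tilde c)_ne^{i\omega_nt}.$$
Each $(D_{kl}\tilde c)_n$ is bounded by $C$, and it vanishes unless $[n,n+4k+4l]$ contains one of $-N,0,N$. The right side therefore has modulus at most $C(k+l)/N$.

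Since $0<\omega_1|t-a|\le\pi$, we can choose $k$ with $\omega_k|t-a|\in[\pi/2,\pi]$. Then $|1-e^{i\omega_k(a-t)}|\ge1$ and $k\le\pi N/|t-a|$. Choosing $l$ in the same way for $b$ proves the bound for $h$. The same argument applies to $h'$, whose coefficients $i\omega_nc_n$ are also bounded. ∎

In particular, for $v\in L_a$ and $w\in L_b$,
$$|\langle v,w\rangle|=|\langle\Pi_{bb}v,w\rangle|\le C\chi(a-b)|v||w|.\tag{3}$$

## 3. The smoothed count and its gradient

Let $0<\varepsilon\le1$, and let $p$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$. No constant below depends on $\varepsilon$ or $p$. Put
$$s(y)=2\int_0^yp(w)\,dw,\qquad q(y)=y\,s(y).$$
Then $0\le q(y)\le|y|$, and $q(y)=|y|$ for $|y|\ge\varepsilon$. For a compact interval $I\subset[0,T]$ of positive length, define
$$W_I=\int_Ip(Y(t))\,q(Y'(t))\,dt,\qquad W=W_{[0,T]}.$$
These are smooth functions of the coefficient vector.

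Let $n_I(y)$ be the number of $t\in I$ with $Y(t)=y$. Changing variables on each interval where $Y$ is monotone gives
$$0\le W_I\le\int_Ip(Y)|Y'|\,dt=\int p(y)\,n_I(y)\,dy\le2N.\tag{4}$$

The coefficient vectors for which $Y$ has a multiple zero form a smooth one-parameter union of the codimension-two subspaces $L_t^\perp$, hence a null set. So almost surely all zeros are simple and $Y(0)Y(T)\ne0$. For such a path and small enough $\varepsilon$, a neighbourhood of each zero contributes exactly $\int p=1$ to $W$, and the rest contributes nothing. By bounded convergence,
$$W\to\mathcal Z_N\quad\text{in }L^2\text{ as }\varepsilon\to0,\text{ for fixed }N.\tag{5}$$

Let $\nabla$ denote the gradient in $\xi$. Since $\nabla Y=e_t$, $\nabla Y'=e_t'$ and $s'=2p$, the product rule gives
$$\nabla\big[p(Y)s(Y')Y'\big]=\frac d{dt}\big[p(Y)s(Y')e_t\big]+2p(Y)p(Y')(Y'e_t'-Y''e_t).$$
Let $\mu_I$ be Lebesgue measure on $I$ plus a unit mass at each endpoint. Integrating over $I$, we obtain
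$$\nabla W_I=\int_I\kappa_t\,\mu_I(dt),\qquad
\kappa_t=\begin{cases}2p(Y)p(Y')(Y'e_t'-Y''e_t)&\text{in the interior of }I,\\ \pm\,p(Y)s(Y')e_t&\text{at the endpoints},\end{cases}\tag{6}$$
with the plus sign at the right endpoint. In both cases $\kappa_t$ lies in $L_t$ and is a function of $Y(t),Y'(t),Y''(t)$. We write $\mu=\mu_{[0,T]}$.

## 4. Two consequences of the gradient formula

**Lemma 2 (Stein identity).** *There are random variables $K_{ab}$, for $a,b\in[0,T]$, such that for every $g\in C^1(\mathbb R)$,*
$$\operatorname{Cov}(W,g(W))=\iint_{[0,T]^2}\mathbb E[K_{ab}\,g'(W)]\,da\,\mu(db).\tag{7}$$
*Each $K_{ab}$ is a function of $\zeta=\Pi_{ab}\xi$, and*
$$\mathbb E\big[|K_{ab}|(1+|\zeta|)^2\big]\le C\chi(a-b).\tag{8}$$

*Proof.* For $\psi\in\{p,q\}$, put
$$\bar\psi=\mathbb E\psi(Z)\in[0,1],\qquad\psi^*(y)=\frac1{\varphi(y)}\int_y^\infty(\psi-\bar\psi)\varphi.$$
Since $\psi$ is even, $\psi^*$ is odd. For $y\ge0$ we have $\int_y^\infty\psi\varphi\le\varphi(y)$, using $\int p=1$ or $q(w)\le|w|$. Also $\int_y^\infty\varphi\le2\varphi(y)$. Hence $|\psi^*|\le2$.

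As $(\psi^*\varphi)'=-(\psi-\bar\psi)\varphi$, integration by parts gives
$$\mathbb E[(\psi(Z)-\bar\psi)G(Z)]=\mathbb E[\psi^*(Z)G'(Z)]$$
for bounded $C^1$ functions $G$ with polynomially bounded derivative.

Now $Y(a)$ and $Y'(a)$ are the coordinates of $\xi$ along the orthonormal vectors $e_a,e_a'$. At time $a$, write
$$p(Y)q(Y')-\bar p\,\bar q=(p(Y)-\bar p)\,q(Y')+\bar p\,(q(Y')-\bar q).$$
Multiply by $g(W)$ and take expectations. Integrate by parts along $e_a$ in the first term and along $e_a'$ in the second. This is legitimate because, for fixed $N$ and $p$, the function $W$ is bounded and $\nabla W$ grows at most linearly. We get
$$\operatorname{Cov}\big(p(Y(a))q(Y'(a)),\,g(W)\big)=\mathbb E[\langle u_a,\nabla W\rangle\,g'(W)],$$
where
$$u_a=p^*(Y(a))\,q(Y'(a))\,e_a+\bar p\,q^*(Y'(a))\,e_a'\in L_a,\qquad|u_a|\le2(1+|Y'(a)|).$$
Integrating in $a$ and using (6) proves (7) with $K_{ab}=\langle u_a,\kappa_b\rangle$. This is a function of $\zeta$, by the definition of $H_{ab}$.

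For (8), take orthonormal coordinates on $H_{ab}$ with $\zeta_1=Y(b)$ and $\zeta_2=Y'(b)$. We have $|Y'(a)|\le|\zeta|$ and $|Y''(b)|\le2|\zeta|$. So (3) gives
$$|K_{ab}|\le C\chi(a-b)\,p(\zeta_1)p(\zeta_2)(1+|\zeta|)^2,$$
with the factor $p(\zeta_2)$ omitted if $b\in\{0,T\}$. Since $\zeta$ is standard Gaussian in dimension at most five and $p$ is a probability density on $[-1,1]$, (8) follows. ∎

**Lemma 3 (Stability).** *Let $a,b\in[0,T]$ and $\eta=\xi-\Pi_{ab}\xi$. For every deterministic $x\in H_{ab}$,*
$$\mathbb E|W(\eta+x)-W(\eta)|\le C(1+|x|)^2\log N.$$

*Proof.* Call $t\in[0,T]$ *far* if $|t-a|\ge A$ and $|t-b|\ge A$. By Lemma 1, we can fix an absolute constant $A\ge1$ such that $|\Pi_{ab}v|\le|v|/2$ for all far $t$ and all $v\in L_t$.

In this proof, $Y(t)$ denotes $\langle\eta+x,e_t\rangle$. Since $\operatorname{Var}\langle\eta,v\rangle=|v|^2-|\Pi_{ab}v|^2$, the covariance matrix of $(Y(t),Y'(t))$ has eigenvalues in $[1/2,1]$ when $t$ is far. This pair, and $Y(t)$ itself, then have densities bounded by $1$.

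Cut $[0,T]$ at the points $a\pm A$ and $b\pm A$. This gives at most five closed intervals $I$, each of which consists of far points or has length at most $2A$. It suffices to prove the bound for each $W_I$.

*Intervals of far points.* The variables $Y(t),Y'(t),Y''(t)$ have means of modulus at most $2|x|$ and variances at most $4$. For far $t$, Gaussian regression therefore gives
$$\mathbb E\big[|Y''(t)|\ \big|\ (Y(t),Y'(t))=z\big]\le C(1+|x|),\qquad z\in[-1,1]^2.$$
Together with the density bounds and $\int p=1$, this yields $\mathbb E|\kappa_t(\eta+x)|\le C(1+|x|)$ for every $t\in I$, endpoints included. The same bound holds at $\eta+\theta x$ for $0\le\theta\le1$. By (6) and Lemma 1,
$$\begin{aligned}\mathbb E|W_I(\eta+x)-W_I(\eta)|
&\le\int_0^1\!\!\int_I\mathbb E\big|\langle\Pi_{ab}\kappa_t(\eta+\theta x),x\rangle\big|\,\mu_I(dt)\,d\theta\\
&\le C|x|(1+|x|)\int_I\big(\chi(t-a)+\chi(t-b)\big)\,\mu_I(dt)\\
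&\le C(1+|x|)^2\log N.\end{aligned}$$

*Intervals of length at most $2A$.* Enlarge $I$ to a subinterval of $[0,T]$ of length $5A$. The points that are not far have total measure at most $4A$, so the enlarged interval contains a far point $t_0$.

Fix $|y|\le1$. Almost surely $Y(t_0)\ne y$. Jensen's formula for the entire function $Y-y$, on the disc of radius $10A$ about $t_0$, gives
$$n_I(y)\log2\le\frac1{2\pi}\int_0^{2\pi}\log|Y(t_0+10Ae^{i\theta})-y|\,d\theta-\log|Y(t_0)-y|.$$
For $z$ on the circle, $|e_z|^2\le\cosh(40A)$, so $\mathbb E|Y(z)|\le|e_z|(1+|x|)\le C(1+|x|)$. As $\log w\le w$, the first term has expectation at most $C(1+|x|)$. The density bound for $Y(t_0)$ gives
$$\mathbb E\big[-\log|Y(t_0)-y|\big]\le\int_{-1}^1\log\frac1{|w|}\,dw=2.$$
By (4), we conclude that $\mathbb EW_I(\eta+x)\le C(1+|x|)$. Taking $x=0$ gives $\mathbb EW_I(\eta)\le C$. Since $W_I\ge0$, the triangle inequality completes the proof. ∎

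## 5. Proof of the theorem

**Upper bound.** Let $\sigma^2=\operatorname{Var}W$, which is positive for small $\varepsilon$ by (1) and (5). Put $F=(W-\mathbb EW)/\sigma$, and let $f$ be as in (2). Applying (7) with $g(w)=f((w-\mathbb EW)/\sigma)$ and with $g(w)=w$ gives
$$\mathbb E[Ff(F)-f'(F)]=\frac1{\sigma^2}\iint\operatorname{Cov}\big(K_{ab},f'(F)\big)\,da\,\mu(db).$$

Fix $a,b$, and write $\xi=\eta+\zeta$ with $\zeta=\Pi_{ab}\xi$. The variable $K_{ab}$ is a function of $\zeta$, which is independent of $\eta$. Regarding $F$ as a function of the coefficient vector, we therefore have
$$\operatorname{Cov}\big(K_{ab},f'(F)\big)=\mathbb E\Big[(K_{ab}-\mathbb EK_{ab})\big(f'(F(\eta+\zeta))-f'(F(\eta))\big)\Big].$$
Condition on $\zeta$ and recall that $f'$ is $2$-Lipschitz. By Lemma 3 and then (8), this covariance has modulus at most
$$\frac{C\log N}\sigma\,\mathbb E\big[|K_{ab}-\mathbb EK_{ab}|(1+|\zeta|)^2\big]\le\frac{C\log N}\sigma\,\chi(a-b).$$
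Since $\iint\chi(a-b)\,da\,\mu(db)\le CN\log N$, Stein's inequality (2) yields
$$d_{\rm W}(F,Z)\le\frac{CN(\log N)^2}{\sigma^3}.$$
Let $\varepsilon\to0$ with $N$ fixed. By (5), $F$ converges in $L^2$ to the standardized zero count, and $\sigma^2\to\operatorname{Var}\mathcal Z_N\ge cN$. This proves the upper bound.

**Lower bound.** As in [HSW], we use that $\mathcal Z_N$ is an integer. With $\tau^2=\operatorname{Var}\mathcal Z_N$, the function
$$h(w)=\frac{\cos\big(2\pi(\tau w+\mathbb E\mathcal Z_N)\big)}{2\pi\tau}$$
is $1$-Lipschitz and equals $1/(2\pi\tau)$ at every value of the standardized count. On the other hand, $|\mathbb Eh(Z)|\le e^{-2\pi^2\tau^2}/(2\pi\tau)$. The distance is therefore at least $(1-e^{-2\pi^2\tau^2})/(2\pi\tau)$, which is at least $c/\sqrt N$ by (1). ∎

## Appendix. The order of the variance

This appendix reproves the known estimate (1), and can be skipped by a reader willing to quote it. Sections 2–4 did not use (1).

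**Lower bound.** The variables $Q_n=(\xi_{2n-1}^2+\xi_{2n}^2-2)/2$ are centred and orthonormal. The $n$th coordinate pairs of $e_t$ and $e_t'$ are orthogonal, with squared lengths $1/N$ and $\omega_n^2/N$. Hence
$$\mathbb E[Q_n\mid Y(t),Y'(t)]=\frac{Y(t)^2-1+\omega_n^2(Y'(t)^2-1)}{2N}.$$
Multiply by $p(Y(t))q(Y'(t))$, take expectations, integrate in $t$, and let $\varepsilon\to0$. Since $\varphi(0)\mathbb E|Z|=1/\pi$ and $\mathbb E|Z|^3=2\mathbb E|Z|$, we get $\mathbb E[\mathcal Z_NQ_n]=M(\omega_n^2-1)/(2N)$. Bessel's inequality gives
$$\operatorname{Var}\mathcal Z_N\ge\frac{M^2}{4N^2}\sum_{n=1}^N(\omega_n^2-1)^2\ge cN,$$
because $\omega_n\le1/2$ for $n\le N/4$.

**Upper bound.** By (7), $\operatorname{Var}W=\iint\mathbb EK_{ab}\,da\,\mu(db)$. By (8), the pairs with $b\in\{0,T\}$ or $|a-b|<A$ contribute $O(N)$.

For any other pair, condition on $\zeta=\Pi_{bb}\xi$, which fixes $\kappa_b$. By Lemma 1, the conditional law of $(Y(a),Y'(a))$ is $\mathcal N(m,\Sigma)$, where $\Sigma$ has eigenvalues in $[1/2,1]$ and
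$$\delta:=|m|+\|\Sigma-\mathrm{Id}\|\le C\chi(a-b)(1+|\zeta|).$$
For $0\le\theta\le1$, let $\gamma_\theta$ be the density of $\mathcal N(\theta m,\mathrm{Id}+\theta(\Sigma-\mathrm{Id}))$. Direct differentiation gives
$$|\partial_\theta\gamma_\theta(z)|\le C\delta\,(1+|z-\theta m|^2)\,\gamma_\theta(z).$$
As a function of $z=(Y(a),Y'(a))$, the vector $u_a$ is odd and bounded by $2(1+|z|)$. Its integral against $\gamma_0$ thus vanishes, and integrating in $\theta$ gives
$$\big|\mathbb E[u_a\mid\zeta]\big|\le C\delta(1+|m|)\le C\chi(a-b)(1+|\zeta|)^2.$$
Since $\mathbb E[u_a\mid\zeta]\in L_a$, inequality (3) yields
$$|\mathbb EK_{ab}|\le C\chi(a-b)^2\,\mathbb E\big[|\kappa_b|(1+|\zeta|)^2\big]\le C\chi(a-b)^2,$$
where the last expectation is bounded as in the proof of (8). Since $\chi^2$ is integrable, $\operatorname{Var}W\le CN$. Now (5) gives $\operatorname{Var}\mathcal Z_N\le CN$. ∎
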